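\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ima}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Exponents of complementary elliptic curves]{Exponents of complementary elliptic curves on polarised abelian surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auffarth and Bor\'owka that determines when a $(1,d)$ polarised abelian surface can contain complementary elliptic curves of exponents $m,n$. Necessity follows from one identity between bivectors, and sufficiency from one explicit lattice. The proof works in every dimension. As an application, we recover the possible degrees of complementary elliptic coverings by a curve of genus 3.
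\end{abstract}

\maketitle

\section{Introduction}
Complementary abelian subvarieties of a principally polarised complex abelian variety have equal exponents. The reason is brief: the exponent is the denominator of the associated idempotent $\epsilon$, and $\epsilon$ and $1-\epsilon$ have the same denominator (see \cite[Section 12.1]{BL}). For other polarisations the exponents may differ, even on a surface, and one has to ask which pairs occur.

In \cite{G1}, L. Guerra describes moduli spaces of morphisms of polarised abelian varieties as quotients of products of Siegel spaces, indexed by discrete data. In \cite{ALR}, R. Auffarth, H. Lange and A. Rojas characterise abelian subvarieties by their rational N\'eron--Severi classes. They point out that the class attached to a norm endomorphism need not be primitive if the polarisation is not principal.

For surfaces, the question was settled by R. Auffarth and P. Bor\'owka in \cite{AB}. Write $\cA_2(d)$ for the moduli space of $(1,d)$ polarised abelian surfaces, and $\cE_d(m,n)\subset\cA_2(d)$ for the set of those that have complementary elliptic curves of exponents $m$ and $n$. The purpose of this note is to reprove their main result.

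\begin{thm}[see Theorem \ref{main}]
Let $d,m,n$ be positive integers. Then $\cE_d(m,n)\neq\varnothing$ if and only if
\begin{equation}\label{original}
\lcm(m,n)\cdot\gcd(m,n,d)=\gcd(m,n)\,d.
\end{equation}
In that case $\cE_d(m,n)$ is a closed subvariety of $\cA_2(d)$ of pure dimension $2$.
\end{thm}

The proof in \cite{AB}, which is the only earlier one known to us, goes through the principally polarised case. For necessity, the curves are lifted along a cyclic isogeny, and one compares the common divisors of three auxiliary integers attached to the lifts. For sufficiency, such integers are recovered from $m,n,d$. They are then used to take two successive quotients of a product of elliptic curves, or, in \cite[Section 6]{AB}, to find period matrices by B\'ezout's identity.

The idea here is to read Equation \eqref{original} as three divisibilities:
\begin{equation}\label{star}
d\mid\lcm(m,n),\qquad m\mid\lcm(d,n),\qquad n\mid\lcm(d,m).\tag{$*$}
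\end{equation}
This symmetry is observed at the end of \cite{AB}, in Remark 7.3. The orders of three elements of an abelian group related by $x=y+z$ always satisfy such divisibilities, and the inverse of the polarisation supplies three such elements, of orders $d,m,n$. Conversely, we build a lattice from the vector $(\frac1m,\frac1n)$. The first divisibility gives its type, and the other two give the exponents. Neither direction needs a principally polarised cover, isotropic subgroups or auxiliary integers.

Several ingredients have a history. The necessity argument adapts the denominator argument recalled above. The primitive class of an elliptic curve is central to Kani's work \cite{K}, and it is written as a bivector in \cite[Section 2]{G2}. Our lattice is an instance of gluing along torsion points, as in \cite{FK, Bor, AB}. For the dimension we use products of modular curves, as \cite{AB} does, together with the minimal period length studied in \cite{BS}. We do not treat the number of irreducible components, for which see \cite[Section 5]{AB}.

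The same proof gives a more general statement.

\begin{thm}[see Theorem \ref{general}]
Let $g\geq2$. There is an abelian $g$-fold of type $(1,\ldots,1,d)$ with complementary elliptic curves of exponents $m_1,\ldots,m_g$ if and only if each of $d,m_1,\ldots,m_g$ divides the least common multiple of the others.
\end{thm}

Section \ref{prelim} fixes notation and shows that \eqref{star} is necessary. Section \ref{nonempty} constructs the surfaces and computes the dimension. Section \ref{appl} deals with higher dimensions and with curves of genus 3.

\section{Preliminaries and the necessary condition}\label{prelim}
We use the standard dictionary of \cite[Chapters 3--5]{BL}. A polarisation on a surface $A=V/\Lambda$ is a positive definite Hermitian form $H$ on $V$ such that $\omega=\Ima H$ is integral on $\Lambda$. It has type $(1,d)$ if $\Lambda$ has a basis made of two $\omega$-orthogonal pairs $(\lambda_1,\mu_1)$, $(\lambda_2,\mu_2)$ with
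\[\omega(\lambda_1,\mu_1)=1,\qquad\omega(\lambda_2,\mu_2)=d.\]
An elliptic curve $E\subset A$ is given by a complex line $V_E\subset V$ for which $\Lambda_E=\Lambda\cap V_E$ has rank 2. Its exponent is the degree of the restricted polarisation, that is, $|\omega(e_1,e_2)|$ for a basis $e_1,e_2$ of $\Lambda_E$. The Rosati involution is the adjoint for $H$, so the symmetric idempotent of $E$ is the orthogonal projection onto $V_E$. Thus $E$ and $F$ are complementary exactly when $V_E$ and $V_F$ are orthogonal for $H$, or equivalently for $\omega$.

\begin{lemma}\label{arith}
Conditions \eqref{original} and \eqref{star} are equivalent.
\end{lemma}
\begin{proof}
Let $\alpha,\beta,\delta$ be the valuations of $m,n,d$ at a prime. By symmetry we may assume $\alpha\leq\beta$. At this prime, \eqref{original} reads $\beta+\min(\alpha,\delta)=\alpha+\delta$, while \eqref{star} reads $\delta\leq\beta\leq\max(\alpha,\delta)$. Both say that $\beta=\max(\alpha,\delta)$.
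\end{proof}

\begin{proposition}\label{necessary}
If a $(1,d)$ polarised surface $V/\Lambda$ has complementary elliptic curves $E,F$ of exponents $m,n$, then \eqref{star} holds.
\end{proposition}
\begin{proof}
Choose bases $e_1,e_2$ of $\Lambda_E$ and $f_1,f_2$ of $\Lambda_F$ with $\omega(e_1,e_2)=m$ and $\omega(f_1,f_2)=n$. Then in $\bigwedge^2_\R V$ we have
\begin{equation}\label{key}
\lambda_1\wedge\mu_1+\frac{\lambda_2\wedge\mu_2}{d}=\frac{e_1\wedge e_2}{m}+\frac{f_1\wedge f_2}{n}.
\end{equation}
Indeed, let $u\wedge v$ act on $V$ by $x\mapsto\omega(x,v)u-\omega(x,u)v$. A bivector is determined by its action, because $\omega$ is non-degenerate. The left side fixes $\lambda_1,\mu_1,\lambda_2,\mu_2$ and the right side fixes $e_1,e_2,f_1,f_2$, so both act as the identity.

The groups $\Lambda/\Lambda_E$ and $\Lambda/\Lambda_F$ are torsion free, so each of the four pairs in \eqref{key} extends to a basis of $\Lambda$. Its wedge product is therefore a primitive vector of $\bigwedge^2\Lambda$. Modulo $\bigwedge^2\Lambda$, the first term of \eqref{key} vanishes and the other three have orders exactly $d,m,n$. Each of these three is the sum or difference of the other two, so its order divides the least common multiple of their orders.
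\end{proof}

\section{Non-emptiness and dimension of $\cE_d(m,n)$}\label{nonempty}

\begin{proposition}\label{sufficient}
If \eqref{star} holds, then $\cE_d(m,n)\neq\varnothing$.
\end{proposition}
\begin{proof}
Put $w=(\frac1m,\frac1n)$ and consider the following lattices in $\R^2$:
\[P=\Z^2+\Z w,\qquad Q=\Z^2+\Z dw,\qquad P^*=\{y\in\Z^2: y\cdot w\in\Z\}.\]
Note that $P^*$ is dual to $P$ for the dot product. Let
\[A=\C^2/\Lambda,\qquad\Lambda=Q\oplus iP^*,\]
with the standard Hermitian form. Then $\omega$ vanishes on $\R^2$ and on $i\R^2$, and $\omega(iy,x)=y\cdot x$ for $x,y\in\R^2$.

\emph{The type.} The group $P/\Z^2$ is generated by $w$ and has order $\lcm(m,n)$. Since $d\mid\lcm(m,n)$, its quotient $P/Q$ is cyclic of order $d$. So $P$ has a basis $p_1,p_2$ such that $p_1,dp_2$ is a basis of $Q$. If $p_1^*,p_2^*$ is the dual basis of $P^*$, then the pairs $(ip_1^*,p_1)$, $(ip_2^*,dp_2)$ show that we have a polarisation of type $(1,d)$.

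\emph{The exponents.} Clearly $P^*$ meets the first coordinate axis in $m\Z$. An element of $Q$ is congruent modulo $\Z^2$ to $(\frac tm,\frac tn)$ for some multiple $t$ of $d$. If it lies on the first axis, then $n\mid t$. Since $m\mid\lcm(d,n)$, this gives $m\mid t$. So $Q$ meets the first axis in $\Z$, and
\[\Lambda\cap(\C\times0)=(\Z+im\Z)\times0.\]
Thus $\C\times0$ defines an elliptic curve of exponent $m$. Likewise, since $n\mid\lcm(d,m)$, the line $0\times\C$ defines one of exponent $n$. The lines are orthogonal, so the curves are complementary.
\end{proof}

It remains to let the two curves vary. We recall some standard facts. The coarse moduli space $\cA_2(d)$ is a quasi-projective variety \cite[Chapter 7]{MFK}. For $N\geq3$, the modular curve $Y(N)=\Gamma(N)\backslash\mathfrak h$ is irreducible and affine, is finite over the $j$-line, and carries a universal elliptic curve with a basis of its $N$-torsion \cite{KM}. A constructible set that is closed in the classical topology is Zariski closed \cite[I.10]{Mum}.

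\begin{proposition}\label{dimension}
The set $\cE_d(m,n)$ is a finite, possibly empty, union of closed irreducible surfaces in $\cA_2(d)$.
\end{proposition}
\begin{proof}
Take $A\in\cE_d(m,n)$, with $E,F$ and $e_1,e_2,f_1,f_2$ as in Proposition \ref{necessary}, and put $N=3mn$. A vector of $\Lambda$ pairs integrally with $e_1,e_2,f_1,f_2$, so $\Lambda\subset\frac1m\Lambda_E\oplus\frac1n\Lambda_F$. Hence $A=(E\times F)/G$ for a subgroup $G$ of $(E\times F)[N]$, which our bases identify with $(\Z/N\Z)^4$.

Keep $G$ fixed and let the periods $e_1/e_2$ and $f_1/f_2$ vary in the upper half-plane $\mathfrak h$. This changes only the complex structures on the real planes $V_E,V_F$, preserving their orientations. So $\omega$ still defines a polarisation, with the same type and exponents. Dividing the product of the universal curves by $G$ therefore gives a morphism
\[\Phi_G\colon Y(N)\times Y(N)\to\cA_2(d)\]
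whose image contains $A$ and lies in $\cE_d(m,n)$. There are finitely many possible $G$, so it suffices to show that each image is a closed surface.

The minimum of $H(\lambda,\lambda)$ over $\lambda\in\Lambda\setminus\{0\}$ is a positive continuous function on $\cA_2(d)$, so it is bounded away from $0$ on any compact set $K$. An elliptic curve of exponent $m$ and period $\tau$ has a lattice vector with $H(\lambda,\lambda)=m/\Ima\tau$. Taking periods in the standard fundamental domain, we see that their imaginary parts, and hence $j(E)$ and $j(F)$, are bounded on $\Phi_G^{-1}(K)$. Thus $\Phi_G$ is proper in the classical topology. Its image is closed and constructible, hence Zariski closed. Its fibres are compact affine varieties, hence finite. So the image is a closed irreducible surface.
\end{proof}

\begin{theorem}\label{main}
The locus $\cE_d(m,n)$ is non-empty if and only if $d,m,n$ satisfy Equation \eqref{original}. It is then a closed subvariety of $\cA_2(d)$ of pure dimension $2$.
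\end{theorem}
\begin{proof}
Combine Lemma \ref{arith} with Propositions \ref{necessary}, \ref{sufficient} and \ref{dimension}.
\end{proof}

\section{Application to higher dimensions and genus 3 curves}\label{appl}
Elliptic curves $E_1,\ldots,E_g$ on a polarised abelian $g$-fold are called complementary if their symmetric idempotents add up to the identity. Equivalently, their tangent lines are pairwise orthogonal.

\begin{theorem}\label{general}
Let $g\geq2$. The locus of abelian $g$-folds of type $(1,\ldots,1,d)$ with complementary elliptic curves of exponents $m_1,\ldots,m_g$ is non-empty if and only if each of $d,m_1,\ldots,m_g$ divides the least common multiple of the others. It is then closed and of pure dimension $g$.
\end{theorem}
\begin{proof}
Let $u_k,v_k$ be a basis of $\Lambda_{E_k}$ with $\omega(u_k,v_k)=m_k$. Equation \eqref{key} becomes
\[\sum_{k<g}\lambda_k\wedge\mu_k+\frac{\lambda_g\wedge\mu_g}{d}=\sum_{k=1}^g\frac{u_k\wedge v_k}{m_k},\]
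and necessity follows by taking orders modulo $\bigwedge^2\Lambda$.

For the converse, define $P,Q\subset\R^g$ as in Proposition \ref{sufficient}, with $w=(\frac1{m_1},\ldots,\frac1{m_g})$. The condition on $d$ makes $P/Q$ cyclic of order $d$, so $Q\oplus iP^*$ has type $(1,\ldots,1,d)$. The $k$-th axis meets $P^*$ in $m_k\Z$. It meets $Q$ in $\Z$, because an integer divisible by $d$ and by all $m_l$ with $l\neq k$ is divisible by $m_k$. So the axes define complementary curves with the required exponents.

The proof of Proposition \ref{dimension} applies with $N=3m_1\cdots m_g$ and $Y(N)^g$.
\end{proof}

Let $C$ be a smooth curve and $E\subset JC$ an elliptic curve. Composing an Abel--Jacobi map with the dual of the inclusion gives a covering $C\to E$, whose degree is the exponent of $E$ (see \cite[Lemma 12.3.1]{BL}). The case $g=3$, $d=1$ now yields \cite[Theorem 7.2]{AB}.

\begin{corollary}
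Let $d_1,d_2,d_3>1$. There is a smooth genus $3$ curve $C$ with complementary elliptic curves $E_1,E_2,E_3\subset JC$ whose coverings $C\to E_k$ have degrees $d_k$ if and only if
\[\lcm(d_1,d_2)=\lcm(d_1,d_3)=\lcm(d_2,d_3).\]
Such curves then form a $3$-dimensional family.
\end{corollary}
\begin{proof}
The equalities say that each $d_k$ divides the least common multiple of the other two, so they are necessary by Theorem \ref{general}. If they hold, that theorem gives a 3-dimensional family of principally polarised threefolds in which the $E_k$ vary freely. Choose a member with pairwise non-isogenous $E_k$. These are its only elliptic curves, so it has none of exponent 1 and is not a polarised product. Indecomposable principally polarised threefolds form an open subset of the moduli space and are Jacobians of smooth curves \cite{OU}. Torelli's theorem finishes the proof.
\end{proof}

\end{document}
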